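\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Sm}{\mathcal S}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem*{HLQ}{Hacon--Langer Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

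\begin{document}
\title{Descending chains of volumes of foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A foliation $\F$ of general type on a complex projective surface has a \emph{volume} $\vol(\F)\in\Q_{>0}$, the square of the nef part of $K_\F$. Hacon and Langer asked whether these numbers satisfy the DCC. We prove (5.5) that they do among the foliations with $h^0(mK_\F)\neq0$, for any fixed $m$. We also show (7.1) that a curve in an irreducible compact quotient of the bidisc has area, in each factor, at least a constant times the degree of the trace field. This answers the question (8.2) for transcendental foliations on irregular surfaces, for hyperelliptic fibrations of unbounded genus, and for pull-backs, of unbounded degree, of foliations which are neither of general type nor rational fibrations. By (8.3), a group $G$ of birational automorphisms has order at most a universal constant times $\vol(\F)$, unless $\F/G$ is itself of general type. For arbitrary foliated surfaces the question remains open.
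\end{abstract}
\maketitle

\section{Introduction}

Alexeev \cite{A} proved that the volumes of log canonical surfaces of general type satisfy the descending chain condition (DCC), even when one allows a boundary with coefficients $1-1/n$. In particular there is a smallest such volume. Applied to a quotient surface, this bounds the order of a group of automorphisms by a constant times the volume.

A foliation $\F$ with reduced singularities on a smooth complex projective surface $X$ has its own canonical bundle $K_\F$, and is of \emph{general type} if $K_\F$ is big. Its \emph{volume} is then $\vol(\F)=P\cdot P$, where $K_\F=P+N$ is the Zariski decomposition. This is a birational invariant, and its denominator can be arbitrarily large.

\begin{HLQ}[{\cite[Question 0.4]{HL}; see also \cite[\S3]{Ca}}]
Do the volumes of foliated surfaces of general type satisfy the DCC? In particular, is there a smallest one?
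\end{HLQ}

A companion question, suggested by Spicer and Svaldi \cite{SS} (cf.\ \cite[Question 1.1]{Xu}), is whether $\vol(\F)$ bounds the order of the finite group $\Bir(X,\F)$. One cannot argue through pluricanonical maps, as no fixed multiple of $K_\F$ is always birational \cite{Lu}.

For fibrations of fixed genus the volumes form a discrete set (\cite{PS}, \cite{HJLL}). Without a bound on the genus, the closest results known to us are inequalities.

\begin{theorem} Let $\F$ be a foliation of general type.
\begin{enumerate}
\item \textup{(Guo--Hu--L\"u \cite{GHL})} If $h^0(K_\F)\neq0$, then $\vol(\F)\geq1/6$.
\item \textup{(L\"u--Zhang \cite{LZ})} If $\F$ is a hyperelliptic fibration, then $\vol(\F)\geq1/15$.
\item \textup{(Xu; see \cite[\S1]{Xu})} If $h^0(mK_\F)\geq2$, then $\vol(\F)\geq1/(m^2(m+1))$.
\item \textup{(Xu \cite[Corollary 1.4]{Xu})} If $G\subset\Bir(X,\F)$ and $\F/G$ has Kodaira dimension $0$ or $1$, then $|G|\leq56\vol(\F)$.
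\end{enumerate}
\end{theorem}

Our aim is to prove the DCC itself in each of these four situations, and in considerably larger classes.

A non-zero section of $mK_\F$ is an $m$-differential on the leaves. In Section 3 the volume is written as a sum of local terms, coming from invariant curves and from the points where zeros of this differential collide. Section 4 introduces an explicit additive semigroup $\Sm_m\subset\Q_{\geq0}$, depending only on $m$, and shows it satisfies the DCC. The local terms are evaluated in Section 5, with the following outcome.

\begin{theorem*}[\ref{main}, \ref{fixedm}]
Let $\F$ be of general type, and suppose a (possibly trivial) group $G\subset\Bir(X,\F)$ fixes a non-zero section of $mK_\F$. Then
\begin{enumerate}
\item $m\vol(\F)/|G|\in\Sm_m$.
\item $\vol(\F)/|G|\geq1/(mb_m)$, where $b_m=\max\{42,(m+1)(m+2)\}$.
\end{enumerate}
In particular, for fixed $m$ the set $\{\vol(\F)\mid h^0(mK_\F)\neq0\}$ satisfies the DCC.
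\end{theorem*}

In Section 6 we find an invariant section with $m=4$ whenever the leaves are Galois covers of $\PP^1$, whatever the genus and the group.

Hilbert modular foliations have no pluricanonical sections at all, so their ramified covers need a different argument. It comes from the spectral gap for congruence lattices.

\begin{theorem*}[\ref{bidisc}]
There is a constant $c>0$ as follows. Let $\Gamma\subset\PSL_2(\R)^2$ be an irreducible cocompact lattice, with trace field of degree $d$, and let $\omega_1$ be the area form of the first factor of $\HH^2$. Then $\int_D\omega_1\geq cd$ for every compact complex curve $D\subset\Gamma\backslash\HH^2$.
\end{theorem*}

These results are combined in Section 8.

\begin{theorem*}[\ref{dcc}]
The DCC holds for the set of volumes of all foliated surfaces $(X,\F)$ of general type having one of these properties:
\begin{enumerate}
\item $X$ is irregular, and $\F$ is not an Albanese fibration.
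\item $\F$ is a fibration by Galois covers of $\PP^1$ (e.g., by hyperelliptic curves).
\item $\F$ is the pull-back, by a dominant rational map of surfaces, of a foliation which is neither of general type nor a rational fibration.
\end{enumerate}
\end{theorem*}

\begin{theorem*}[\ref{aut}]
There is a constant $C$ so that $|G|\leq C\vol(\F)$ whenever $\F$ is of general type, $G\subset\Bir(X,\F)$, and $\F/G$ is not of general type.
\end{theorem*}

We do not settle either question for all foliated surfaces. For instance, our method gives no bound independent of the genus for a fibration whose general fibre has no special structure. The constants are also not sharp; those in Theorem 1.1(1) and (2) are better where they apply.

For $m=1$, the idea of expanding the volume into non-negative terms along an effective canonical divisor, and then exploiting integrality along the chains of $N$, is due to Guo--Hu--L\"u \cite[\S4]{GHL}. They announce that their method for the lower bound extends to higher plurigenera. The bound $1/42$ for invariant curves goes back to Pereira--Svaldi \cite{PS}, and covariants of the branch divisor were brought to this problem by L\"u--Zhang \cite{LZ}. What the DCC requires in addition is an exact evaluation of the local terms, in which the orders of the quotient singularities disappear and the remaining parameters enter monotonically. That is Proposition \ref{regular}.

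\section{Review of Zariski decomposition for foliations}

Our references are \cite{Br}, \cite{Br2} and \cite{Mc}. Every foliated surface has a smooth model with reduced singularities, and plurigenera and volume are always computed on such a model. At a reduced singular point, the linear part of a generating vector field has a non-zero eigenvalue. Blowing up a point preserves reducedness, the exceptional curve is invariant, and local sections of $K_\F$ remain regular.

\begin{proposition}[{\cite[Chapters 5, 8]{Br}, \cite{Mc}, \cite{PF}}]\label{nef}
Let $\F$ be of general type.
\begin{enumerate}
\item There is a minimal reduced model $X$, to which all reduced models map. The group $\Bir(X,\F)$ is finite and acts biregularly on $X$.
\item On $X$, the support of $N$ is a disjoint union of Hirzebruch--Jung strings of invariant curves. Contracting them gives a projective surface $Y$, the \emph{nef model}.
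\item Each $p\in Y$ has a chart $(U,0)\to(Y,p)$, with $U$ smooth, which is the quotient by a cyclic group of order $n_p$ acting freely off $0$. If $n_p>1$, the foliation on $U$ is non-singular at $0$.
\item The canonical divisor of the foliation on $Y$ pulls back to $P$.
\end{enumerate}
\end{proposition}

We write $P$ also for this nef Weil divisor class on $Y$. A point of $Y$ is \emph{$\F$-regular} if the foliation is non-singular at the origin of its chart, and \emph{$\F$-singular} otherwise. On any reduced model, the curves contracted in $Y$ are invariant, and they include the components of $N$.

\begin{lemma}\label{pull}
Let $\pi:X\to X'$ be a generically finite morphism of smooth projective surfaces, $\F'$ a reduced foliation, and $\F=\pi^*\F'$. Then $K_\F=\pi^*K_{\F'}+R$ with $R\geq0$. A non-invariant curve which maps onto a curve, with ramification index $e$, has coefficient $e-1$ in $R$.
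\begin{proof}
Let $R$ be the divisor of the natural rational map $\pi^*K_{\F'}\to K_\F$. If $E\subset X$ maps onto a curve, then at a general point of that curve $K_{\F'}$ is generated by the restriction of a holomorphic $1$-form, so there is no pole along $E$. The case of a contracted $E$ reduces to this one by blowing up $X'$. In the last assertion, $\pi$ is locally $(x,y)\mapsto(x^e,y)$ with leaves $y=\text{const}$.
\end{proof}
\end{lemma}

Let $\HH$ be the hyperbolic plane and $\Gamma\subset\PSL_2(\R)^2$ an irreducible lattice. The discs $\HH\times\{z_2\}$ define a \emph{Hilbert modular foliation} on the surface $Y'$ obtained from $\Gamma\backslash\HH^2$ by adding the usual cycle of rational curves at each cusp. The singular points of $Y'$ are cyclic quotients, at the elliptic fixed points. The canonical divisor $M$ of this foliation is nef and not numerically trivial, with $M\cdot M=0$. On the minimal resolution of $Y'$ the foliation is reduced, and $M$ pulls back to the nef part of its canonical divisor. The only invariant algebraic curves lie in the cusp cycles, and $M$ has degree $0$ on them.

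\begin{theorem}[{\cite{Mc}, \cite[Chapter 9]{Br}}]\label{class}
A reduced foliation $\F'$ which is not of general type is a rational fibration, or is birational to a Hilbert modular foliation, or has Kodaira dimension $0$ or $1$.
\end{theorem}

In Kodaira dimension $0$ or $1$, one has $h^0(mK_{\F'})\neq0$ for some $m\leq42$, by \cite[Theorem 1]{P} and \cite[Theorem 4.14]{CLP}.

\section{Pluricanonical forms and their local invariant $\ell$}

Let $Y$ be the nef model of a foliation of general type. We fix an integer $m\geq1$, a nef line bundle $L$ on $Y$, and a non-zero section $s$ of the divisorial sheaf $\mathcal O_Y(mP)\otimes L^{-1}$. The main case is that $L$ is trivial and $s$ comes from a section of $mK_\F$; other $L$ occur only in Section 8. Write
$$\operatorname{div}(s)=\sum k_DD+\sum w_CC,$$
where the curves $D$ are non-invariant and the curves $C$ are invariant.

Trivialize $L$ near $p\in Y$, and choose a vector field $v$ generating the foliation on the chart $U$. Then $s=g\cdot(v^*)^m$, where $v^*$ is the dual generator and $g$ is holomorphic on $U$. Let $b$ be a non-invariant branch of $\{g=0\}$ at $0$, with multiplicity $k_b$. The derivatives $v^i(g)$ vanish identically on $b$ for $i<k_b$, but not for $i=k_b$. Put
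$$o_b=\ord_b v^{k_b}(g),$$
the order being taken on the normalization of $b$.

\begin{definition}
$\ell_p:=\sum_b\dfrac{k_b\,o_b}{m+k_b}$, summed over the non-invariant branches $b$.
\end{definition}

\begin{proposition}\label{sum}
The number $\ell_p$ is independent of the choices, and is $0$ for all but finitely many $p$. One has
$$m\vol(\F)=P\cdot L+\sum_D\frac{k_D}{m+k_D}\,L\cdot D+\sum_Cw_C\,P\cdot C+\sum_p\frac{\ell_p}{n_p}.$$
\begin{proof}
(Cf.\ \cite[\S4.2]{GHL}.) Fix $D$ and write $k=k_D$. Replacing $v$ by $av$, with $a$ a unit, replaces $g$ by $a^mg$. As the lower derivatives vanish on $D$, the restriction of $v^k(g)$ to $D$ gets multiplied by $a^{m+k}$. A change in the trivialization of $L$ multiplies it by the same unit as $g$. So these restrictions define a non-zero section of $(m+k)P-L$ along $D$, in the orbifold sense.

A sufficiently divisible power is a section of a line bundle on the normalization of $D$. A branch $b$ whose stabilizer in the cyclic group has order $n_b$ maps onto its image with degree $n_b$, and has $n_p/n_b$ conjugates. Counting zeros therefore gives
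$$(m+k)\,P\cdot D-L\cdot D=\sum_p\frac1{n_p}\sum_{b\text{ over }D}o_b.$$
Substitute this into $mP\cdot P=P\cdot L+\sum k_D\,P\cdot D+\sum w_C\,P\cdot C$.
\end{proof}
\end{proposition}

Every term here is non-negative. But the $n_p$ are unbounded, and a sum of terms like $1/n_p$ has no reason to satisfy the DCC.

\section{The semigroups $\Sm_m$}

For positive integers $t,k_1,\dots,k_t,u$ and an integer $\alpha\geq m$, write $K=\sum k_i$ and
$$f(k_1,\dots,k_t;\alpha,u):=\sum_{i=1}^t\frac{k_i}{m+k_i}-\frac{mK}{\alpha(\alpha+uK)}.$$

\begin{lemma}\label{f}
\begin{enumerate}
\item $f$ is non-decreasing in each of $k_i,\alpha,u$, and does not decrease when a further $k_{t+1}$ is appended.
\item Either $f=0$ or $f\geq1/((m+1)(m+2))$.
\item The set of all values of $f$ satisfies the DCC.
\end{enumerate}
\begin{proof}
Monotonicity in $\alpha$ and $u$ is clear. Viewing the $k_i$ as real variables $\geq0$,
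$$\frac{\partial f}{\partial k_i}=\frac m{(m+k_i)^2}-\frac m{(\alpha+uK)^2}\geq0,$$
which gives the rest of (1).

One has $f(k;m,1)=0$ for every $k$. By (1), any other value is at least one of
$$f(1,1;m,1)=f(1;m+1,1)=\frac2{(m+1)(m+2)},\qquad f(1;m,2)=\frac1{(m+1)(m+2)}.$$

Since $f\geq t/(m+1)-1$, the number $t$ is bounded in a decreasing sequence of values. Pass to a subsequence in which $t$ is constant and each of the $t+2$ integer variables is non-decreasing. By (1), it cannot be strictly decreasing.
\end{proof}
\end{lemma}

\begin{definition}\label{S}
$\Sm_m$ is the set of finite sums of numbers of the following types:
\begin{enumerate}
\item[(a)] $k/(2(m+k))$, with $k\geq1$ an integer;
\item[(b)] values of $f$;
\item[(c)] non-negative numbers of the form $-2+a/2+\sum_j(1-m/N_j)$, with integers $a\geq0$ and $N_j\geq m$.
\end{enumerate}
\end{definition}

Note that the non-negative integers are of type (c).

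\begin{proposition}\label{Sdcc}
$\Sm_m$ satisfies the DCC.
\begin{proof}
If a set of non-negative numbers satisfies the DCC, so does the set of its finite sums. Indeed, it has a least positive element, so the number of non-zero summands is bounded in a decreasing sequence; on a subsequence, every summand is then non-decreasing. Apply this first to $1/2$ and the numbers $1-m/N$, to get the DCC for type (c). Then apply it to the union of the three types.
\end{proof}
\end{proposition}

\section{Volumes of foliations with a pluricanonical form}

Keep the notation of Section 3, and let $G\subset\Bir(X,\F)$. We assume throughout this section:
\begin{equation}\tag{$*$}
\text{either $G$ is trivial, or $L$ is trivial and $G$ fixes $s$.}
\end{equation}
Let $G_p$ be the stabilizer of $p\in Y$, and $H=H_p$ the group of all lifts of its elements to $(U,0)$. It has order $n_p|G_p|$, acts faithfully, and fixes $s$. Write $H_b$ for the stabilizer of a branch $b$. The orbit of $p$ contributes $|G|\cdot\ell_p/|H_p|$ to the formula of Proposition \ref{sum}.

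\begin{lemma}\label{singular}
If $p$ is $\F$-singular, then $\ell_p/|H|$ is a sum of numbers of type \textup{(a)}.
\begin{proof}
By averaging, choose $v$ so that $H$ acts on it through a character $\epsilon$. Multiplication by any value of $\epsilon$ permutes the one or two non-zero eigenvalues of the linear part of $v$. So the kernel $H^+$ of $\epsilon$ has index at most $2$.

An element of $H^+$ which fixes a non-invariant branch $b$ pointwise commutes with the flow of $v$, hence fixes an open set and is trivial. Thus $H^+\cap H_b$ acts faithfully on $b$. It fixes the function $v^{k_b}(g)$, so its order divides $o_b$. The orbit of $b$ contributes $k_bo_b/((m+k_b)|H_b|)$ to $\ell_p/|H|$, and $o_b/|H_b|\in\frac12\Z$.
\end{proof}
\end{lemma}

Now suppose $p$ is $\F$-regular. Linearize the action of $H$ on the local leaf space, and complete to a coordinate system by averaging. This gives coordinates $(x,y)$ with leaves $y=\text{const}$, in which $H\subset(\C^*)^2$ acts diagonally. The exponents of the invariant Laurent monomials form a lattice $\Lambda\subset\Z^2$ of index $|H|$. Write
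$$s=g\,(dx)^m=\phi\,(dx/x)^m,\qquad\phi=x^mg.$$
Then $\phi$ is invariant, so the vertices $V_i=(\alpha_i,\beta_i)$ of its Newton polygon lie in $\Lambda$. Number them so that
$$\alpha_0>\dots>\alpha_r\geq m,\qquad 0\leq\beta_0<\dots<\beta_r.$$
If $p$ lies on an invariant component $C$ of $\operatorname{div}(s)$, then $\beta_0=w_C$; otherwise $\beta_0=0$.

\begin{proposition}\label{regular}
If $p$ is $\F$-regular, then
$$\frac{\ell_p}{|H|}=\sigma_p+\tau_p,\qquad\tau_p:=\frac{\beta_0}{|H|}\Bigl(1-\frac m{\alpha_0}\Bigr),$$
where $\sigma_p$ is a sum of numbers of types \textup{(a)} and \textup{(b)}.
\begin{proof}
Consider the edge from $V_{i-1}$ to $V_i$, and write $V_i-V_{i-1}=K_i(-u_i,j_i)$, with $(-u_i,j_i)$ primitive in $\Lambda$. This vector is part of a basis of $\Lambda$, so the linear form
$$\lambda(\alpha,\beta)=(j_i\alpha+u_i\beta)/|H|$$
maps $\Lambda$ onto $\Z$. Its value along the edge is a positive integer $h_i$, and
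\begin{equation}\label{telescope}
\frac{\beta_i}{\alpha_i}-\frac{\beta_{i-1}}{\alpha_{i-1}}=\frac{|H|\,h_iK_i}{\alpha_i(\alpha_i+u_iK_i)}.
\end{equation}

For a branch $b$ of $\{\phi=0\}$ other than an axis, let $\nu_b(\alpha,\beta)=\ord_b(x^\alpha y^\beta)$. By Newton--Puiseux, $\nu_b$ takes its minimum on the polygon along exactly one edge, and the branches belonging to the $i^{th}$ edge satisfy
\begin{equation}\label{puiseux}
\sum_bk_b\ord_bx=\beta_i-\beta_{i-1}=K_ij_i.
\end{equation}
Let $b$ be one of them. Since $H$ acts freely off the axes, $H_b$ acts faithfully on $b$. So the order on $b$ of any invariant function is divisible by $|H_b|$. We use this twice.

First, $\nu_b=|H_b|\,e_b\lambda$ for a positive integer $e_b$. In particular $\ord_bx=|H_b|e_bj_i/|H|$. The orbit $[b]$ has $|H|/|H_b|$ members, so \eqref{puiseux} becomes
\begin{equation}\label{length}
\sum_{[b]}e_bk_b=K_i.
\end{equation}
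Second, let $\theta=x\,\partial/\partial x$. The function $\theta^{k_b}\phi$ is invariant, and each of its monomials occurs in $\phi$. Its order on $b$ is therefore $|H_b|(e_bh_i+d_b)$, for an integer $d_b\geq0$. On $b$ it agrees with $x^{m+k_b}\partial_x^{k_b}g$, whence
$$o_b=|H_b|(e_bh_i+d_b)-(m+k_b)\ord_bx.$$
By \eqref{puiseux} again, the $i^{th}$ edge contributes to $\ell_p/|H|$ the amount
$$\sum_{[b]}\frac{k_b(e_bh_i+d_b)}{m+k_b}-\frac{\beta_i-\beta_{i-1}}{|H|}.$$

The only other possible non-invariant branch is $\{x=0\}$. It has $k_b=\alpha_r-m$ and $o_b=\beta_r$, so it contributes $(1-m/\alpha_r)\beta_r/|H|$; this is also correct when $\alpha_r=m$ and the branch is absent. Adding up,
$$\frac{\ell_p}{|H|}=\sum_i\sum_{[b]}\frac{k_b(e_bh_i+d_b)}{m+k_b}+\frac1{|H|}\Bigl(\beta_0-\frac{m\beta_r}{\alpha_r}\Bigr).$$
Eliminating $\beta_r/\alpha_r$ by \eqref{telescope} gives $\ell_p/|H|=\sigma_p+\tau_p$, with
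$$\sigma_p=\sum_i\sum_{[b]}\frac{d_bk_b}{m+k_b}+\sum_ih_i\Biggl[\,\sum_{[b]}\frac{e_bk_b}{m+k_b}-\frac{mK_i}{\alpha_i(\alpha_i+u_iK_i)}\Biggr].$$
By \eqref{length}, each bracket is a value of $f$, in which $k_b$ is repeated $e_b$ times.
\end{proof}
\end{proposition}

The terms $\tau_p$ still involve $|H|$, but they are absorbed by the invariant curves. Recall $b_m=\max\{42,(m+1)(m+2)\}$.

\begin{lemma}\label{invariant}
Let $C$ be an invariant component of $\operatorname{div}(s)$, with stabilizer $G_C$. Put
$$T_C=\frac{w_C\,P\cdot C}{|G_C|}+\sum\tau_p,$$
summed over the $G_C$-orbits of $\F$-regular points of $C$. Then $T_C$ is an integer multiple of a number of type \textup{(c)}, and is either $0$ or at least $1/b_m$.
\begin{proof}
Let $\iota$ be the order of the subgroup fixing $C$ pointwise. Near a general point of $C$ it acts by $(x,y)\mapsto(x,\zeta y)$. As it fixes $s$, $\iota$ divides $w_C$.

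At a point $q$ of the normalization $\tilde C$, over $p\in Y$, let $z_q$ be the order of vanishing of $v$ as a vector field on the corresponding branch in $U$. Then $z_q\geq1$ if $p$ is $\F$-singular, and $z_q=0$ otherwise. Comparing $P|_{\tilde C}$ with the orbifold canonical bundle gives
$$P\cdot C=2g(\tilde C)-2+\sum_q(1-1/n_p+z_q).$$
Let $\bar g$ be the genus of $\tilde C/G_C$, and $\rho_q$ the ramification index at $q$. By Riemann--Hurwitz,
$$\chi:=\frac{\iota\,P\cdot C}{|G_C|}=2\bar g-2+\sum_{\F\text{-singular}}\Bigl(1+\frac{z_q-1}{\rho_q}\Bigr)+\sum_{\F\text{-regular}}\Bigl(1-\frac1{r_q}\Bigr),$$
where the sums are over orbits and $r_q=n_p\rho_q$. At an $\F$-singular point the stabilizer preserves $v$ up to sign (proof of Lemma \ref{singular}), so $\rho_q$ divides $2(z_q-1)$. Hence
$$\chi=-2+a/2+\sum(1-1/r_q)$$
for an integer $a\geq0$, and $\chi\geq0$ because $P$ is nef.

Only one leaf passes through an $\F$-regular point, so there $|H_p|=\iota r_q$. Writing $\alpha_0(q)$ for the number $\alpha_0$ at $p$, we find
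$$\frac\iota{w_C}T_C=\chi+\sum\frac1{r_q}\Bigl(1-\frac m{\alpha_0(q)}\Bigr)=-2+\frac a2+\sum\Bigl(1-\frac m{r_q\alpha_0(q)}\Bigr).$$
This is of type (c). As in Hurwitz's theorem, $\chi>0$ implies $\chi\geq1/42$, while $\chi=0$ implies all $r_q\leq6$. In the latter case the middle expression is $0$ or at least $1/(6(m+1))\geq1/b_m$.
\end{proof}
\end{lemma}

\begin{theorem}\label{main}
Let $\F$ be of general type, $L$ a nef line bundle on its nef model, and $s$ a non-zero section of $\mathcal O_Y(mP)\otimes L^{-1}$. If $G$ satisfies $(*)$, then
$$\frac{m\vol(\F)}{|G|}\in\Sm_m\qquad\text{and}\qquad\frac{\vol(\F)}{|G|}\geq\frac1{mb_m}.$$
\begin{proof}
Divide the formula of Proposition \ref{sum} by $|G|$. The terms containing $L$ occur only for $G$ trivial. Since $L$ is nef and Cartier, $P\cdot L$ and the $L\cdot D$ are non-negative integers; so these terms give an integer and a sum of numbers of type (a).

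What remains is the sum, over $G$-orbits, of the numbers $\ell_p/|H_p|$ at $\F$-singular points, the $\sigma_p$ at $\F$-regular points, and the $T_C$. All lie in $\Sm_m$, by (\ref{singular})--(\ref{invariant}). By Lemmas \ref{f} and \ref{invariant}, every non-zero summand is at least $1/b_m$, and there is one because $\vol(\F)>0$.
\end{proof}
\end{theorem}

With Proposition \ref{Sdcc}, this yields the

\begin{corollary}\label{fixedm}
For each $m$, the volumes of the foliated surfaces of general type with $h^0(mK_\F)\neq0$ satisfy the DCC.
\end{corollary}

\begin{example}
Let $m$ be odd, and let $\mu_{m+2}$ act with weights $(1,2)$, fixing $s=(x^2+y)(dx)^m$. The Newton polygon has one edge, from $(m+2,0)$ to $(m,1)$, with $K_1=h_1=1$ and $u_1=2$. Thus
$$\ell_p/n_p=f(1;m,2)=1/((m+1)(m+2)).$$
For $m=1$ this is the contribution $1/6$ of a string of two $-2$-curves found in \cite{GHL}.
\end{example}

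\section{Fibrations by Galois covers of the line}

Suppose $\F$ is given by a fibration $X\to B$, so that it is of general type exactly when the fibration is non-isotrivial of genus $\geq2$. Let $k$ be an algebraic closure of $\C(B)$, and $F$ the generic fibre over $k$. We call $\F$ a \emph{fibration by Galois covers of $\PP^1$} if $F/\Aut(F)\cong\PP^1_k$.

Let $\Sigma\subset\PP^1_k$ be a set of $n\geq4$ points, defined by a binary form of degree $n$ with dehomogenization $\Phi(x)$. Up to a constant, the fourth transvectant of this form with itself is
$$Q=n(n-1)\Phi\Phi''''-4(n-1)(n-3)\Phi'\Phi'''+3(n-2)(n-3)(\Phi'')^2.$$
It is a covariant of order $2n-8$ and weight $4$. Therefore
$$q_\Sigma:=Q\,\Phi^{-2}(dx)^4$$
depends only on $\Sigma$; it has at most double poles on $\Sigma$, and no other poles. The next lemma is part of the classical description of the forms with $Q=0$ (Wedekind, Gordan).

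\begin{lemma}\label{gordan}
If $q_\Sigma=0$, then $\Sigma$ is projectively equivalent to a subset of $\PP^1(\C)$.
\begin{proof}
Put a point of $\Sigma$ at $0$, and use a M\"obius transformation to arrange $\Phi=x+\sum_{j\geq3}c_jx^j$. The coefficient of $x^{j-3}$ in $Q$ is
$$(n-1)\,j(j-1)(j-2)\,\bigl[n(j-3)-4(n-3)\bigr]\,c_j$$
plus an integral quadratic form in $c_3,\dots,c_{j-2}$. The bracket vanishes for at most one $j$. Since $\Phi\neq x$, there is a first non-zero $c_j$, and its index must be that one. Rescale $x$ to make this coefficient $1$. All later $c_j$ are then determined recursively, and are rational.
\end{proof}
\end{lemma}

\begin{proposition}\label{galois}
Let $\F$ be a fibration by Galois covers of $\PP^1$, of general type. Then $4K_\F$ has a non-zero section fixed by $\Bir(X,\F)$. In particular, $|\Bir(X,\F)|\leq168\vol(\F)$.
\begin{proof}
Let $\Sigma$ be the branch set of $F\to F/\Aut(F)$. If $\Sigma$ were equivalent to a subset of $\PP^1(\C)$, the cover would be defined over $\C$, and the fibration would be isotrivial. So $|\Sigma|\geq4$ and $q_\Sigma\neq0$.

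Let $s$ be the pull-back of $q_\Sigma$ to $F$. At a point of ramification index $e\geq2$ its order is at least $4(e-1)-2e\geq0$, so $s$ is regular on $F$. No choices were made, so $s$ is fixed by all semilinear automorphisms of $F$. It therefore descends to a rational section of $4K_\F$ on $X$, fixed by $\Bir(X,\F)$, with poles at most along components of fibres.

Let $E$ be such a component. Above a general point of $E$, a normalized base change has the form $(z,t)\mapsto(z,t^e)$, with leaves $t=\text{const}$. So regularity along $E$ can be checked after a finite base change. We may then assume that $x$ is a rational function on $X$, and that the points $x_i$ of $\Sigma$ lie in $\C(B)$. Now $Q/\Phi^2$ is a homogeneous quartic polynomial, with integer coefficients, in the $1/(x-x_i)$. Thus $s$ is the same polynomial in the restrictions to $\F$ of the forms $d\log(x-x_i)$. Along an invariant curve, $v(h)/h$ has no pole for any non-zero rational function $h$. Hence $s$ is regular along $E$.

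The last assertion is Theorem \ref{main}, as $4b_4=168$.
\end{proof}
\end{proposition}

\section{Curves on quotients of the bidisc}

An irreducible lattice $\Gamma\subset\PSL_2(\R)^2$ is arithmetic \cite{Ma}. It lies in $\mathcal B^*/\mathcal K^*$, for a quaternion algebra $\mathcal B$ over a totally real field $\mathcal K$, the \emph{trace field}; put $d=[\mathcal K:\Q]$. Each projection of $\Gamma$ to $\PSL_2(\R)$ is injective with dense image. If $\Gamma$ is cocompact, these images contain no parabolic elements; if not, $d=2$. We need three further results.

\begin{enumerate}
\item[(I)] \emph{Spectral gap.} $\Gamma$ is contained in a congruence lattice with the same trace field \cite{Bo}. If $\Gamma$ is a cocompact congruence lattice and $W=\Gamma\backslash\HH^2$, the Laplacian of either factor has spectrum in $[3/16,\infty)$ on the orthogonal complement of the constants in $L^2(W)$. This is the bound of Gelbart--Jacquet \cite{GJ}, transferred by \cite{JL}.
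\item[(II)] \emph{Arithmetic Margulis lemma} (Fr\k{a}czyk--Hurtado--Raimbault \cite{FHR}). There is an $\varepsilon>0$, independent of $\Gamma$, so that for every $z\in\HH^2$ the elements with $\dist(z,\gamma z)<\varepsilon d$ generate a virtually nilpotent group.
\item[(III)] \emph{Areas of projections} (Alexander--Taylor--Ullman \cite{ATU}). Let $V$ be an analytic curve in the ball of radius $r$ in $\C^2$, passing through the center. Then the Euclidean areas of its two coordinate projections, counted without multiplicity, add up to at least $\pi r^2$.
\end{enumerate}

Write $\omega_1,\omega_2$ for the hyperbolic area forms of the two factors.

\begin{theorem}\label{bidisc}
There is a constant $c>0$ so that, for every irreducible cocompact lattice $\Gamma$ and every irreducible compact complex curve $D\subset W=\Gamma\backslash\HH^2$,
$$A:=\int_D\omega_1\geq cd.$$
\end{theorem}

The idea is that if $A$ were small, $D$ would be nearly tangent to the second factor, and a tube around it would violate (I).

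Enlarging $\Gamma$ and replacing $D$ by its image does not increase $A$, so we assume $\Gamma$ is a congruence lattice. The preimage $\tilde D\subset\HH^2$ is a closed analytic curve. By density of the projections of $\Gamma$, it contains no fibre of either projection. Define a function on $W$, and the volumes of its sublevel sets, by
$$\delta(z_1,z_2)=\inf\{\dist(z_1,w)\mid(w,z_2)\in\tilde D\},\qquad\mu(r)=\int_{\{\delta<r\}\subset W}\omega_1\wedge\omega_2.$$
We shall estimate $\mu(1)$ from both sides.

\begin{lemma}\label{thick}
There is a point of $\tilde D$ about which the ball of radius $\varepsilon d/4$ maps at most two-to-one into $W$.
\begin{proof}
Call $z$ \emph{thin} if some $\gamma\in\Gamma$ with $\gamma^2\neq1$ moves it less than $\varepsilon d$. In a virtually nilpotent subgroup of $\PSL_2(\R)$ without parabolics, all elements of order greater than $2$ lie in a single one-parameter subgroup. By (II), the first projections of these $\gamma$ thus determine an elliptic or hyperbolic one-parameter subgroup $T(z)$. It depends equivariantly on $z$, and is locally constant.

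Suppose a component $D_0$ of $\tilde D$ consisted of thin points. Then $T$ is constant on $D_0$, so the stabilizer $\Gamma_0$ of $D_0$ preserves a point or a geodesic in the first factor. The distance from $z_1$ to this point or geodesic attains a maximum on the compact curve $\Gamma_0\backslash D_0$. That is impossible, since $z_1:D_0\to\HH$ is an open map.

So some $z\in\tilde D$ is not thin. A product of two distinct involutions of $\PSL_2(\R)$ has infinite order. Hence at most one non-trivial element moves $z$ less than $\varepsilon d/2$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lower}
There is an absolute constant $a>0$ with $\mu(1)\geq\frac a2(ad-2A)$.
\begin{proof}
Let $z$ be as in Lemma \ref{thick}, and $\rho=\min\{\varepsilon/8,1/2\}$. A component of $\tilde D$ through $z$ is connected and unbounded, so it has a point at distance $2i\rho$ from $z$, for each $0\leq i<d$. The open balls of radius $\rho$ about these $d$ points are disjoint, and lie in the ball of Lemma \ref{thick}. In unit disc coordinates centered at the $i^{th}$ point, the $i^{th}$ ball contains a bidisc $Q_i=\{|z_1|,|z_2|<r_0\}$, with $r_0$ depending only on $\rho$. Put $a=\pi r_0^2$.

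Let $a_i$ and $a'_i$ be the hyperbolic areas of the first and second projections of $\tilde D\cap Q_i$. Hyperbolic area exceeds Euclidean area, so (III) gives $a_i+a_i'\geq a$. Also $\sum a_i\leq2A$. A point of $Q_i$ whose second coordinate lies in the second projection has $\delta<2\rho\leq1$. Therefore
$$2\mu(1)\geq a\sum a'_i\geq a(ad-2A).\qedhere$$
\end{proof}
\end{lemma}

\begin{lemma}\label{upper}
There is an absolute constant $C_0$ with $\mu(1)\leq C_0A$.
\begin{proof}
Let $S(r)=4\pi\sinh^2(r/2)$ be the area of a hyperbolic disc. We first claim
\begin{equation}\label{doubling}
\mu(2r)\leq11\,\mu(r)\qquad\text{for }r\leq1/2.
\end{equation}
For $z\in\HH^2$, consider the area of $\{z_1'\mid\dist(z_1,z_1')<3r,\ \delta(z_1',z_2)<r\}$. It is at least $S(r)$ when $\delta(z)<2r$. Interchanging $z_1$ and $z_1'$ shows its integral over $W$ is $S(3r)\mu(r)$. As $S(3r)\leq11S(r)$ for $r\leq1/2$, the claim follows.

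We may assume $\mu(1)>0$. The set $\{\delta=0\}$ is $D$, so $\mu(r)\to0$ as $r\to0$. Let $r$ be the largest of $1/2,1/4,\dots$ with $\mu(r)\leq\mu(1)/2$. Then \eqref{doubling} gives $\mu(r/2)\geq\mu(1)/242$. Put
$$\psi=\max\{0,1-\delta/r\},$$
and let $\bar\psi$ be its mean value. The function $\psi$ vanishes on at least half of $W$, so by Cauchy--Schwarz
\begin{equation}\label{variance}
\int_W(\psi-\bar\psi)^2\geq\frac12\int_W\psi^2\geq\frac18\,\mu(r/2)\geq\frac{\mu(1)}{1936}.
\end{equation}

Next we bound the gradient $\nabla_2\psi$ in the second variable. Near any given point of $\HH^2$, the $w$ with $(w,z_2)\in\tilde D$ and $\dist(z_1,w)<r$ are among the roots $w_j(z_2)$ of finitely many Weierstrass polynomials. There $\psi$ is the maximum of $0$ and the functions $1-\dist(z_1,w_j(z_2))/r$. So for fixed $z_1$ it is continuous in $z_2$, and locally Lipschitz off a discrete set. Almost everywhere,
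$$|\nabla_2\psi|^2\leq r^{-2}\sum_{\dist(z_1,w_j)<r}\|w'_j\|^2,$$
where the derivatives are measured in the hyperbolic metrics. On $\tilde D$ one has $\|w_j'\|^2\omega_2=\omega_1$. Unfolding the sum, and integrating first over $z_1$, gives
\begin{equation}\label{energy}
\int_W|\nabla_2\psi|^2\leq r^{-2}S(r)\,A\leq4A.
\end{equation}
Isolated points are removable for functions of finite energy on a disc, so $\nabla_2\psi$ is also the distributional gradient. We may thus apply (I) to $\psi-\bar\psi$. With \eqref{variance} and \eqref{energy} it yields $\frac3{16}\cdot\mu(1)/1936\leq4A$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{bidisc}]
Lemmas \ref{lower} and \ref{upper} give $(C_0+a)A\geq a^2d/2$.
\end{proof}

\begin{corollary}\label{hilbert}
Let $M$ be the canonical divisor of the Hilbert modular foliation on $Y'$, for any irreducible lattice $\Gamma$.
\begin{enumerate}
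\item $mM$ is Cartier if $m$ is divisible by every $n$ with $\varphi(n)\leq2d$, where $\varphi$ is Euler's function.
\item There is an absolute constant $c_1>0$ so that every irreducible curve $D\subset Y'$ has $M\cdot D=0$ or $M\cdot D\geq c_1d$.
\end{enumerate}
\begin{proof}
If $\Gamma$ has an element of order $n$, then $\cos(2\pi/n)\in\mathcal K$, whence (1). In the cocompact case $M\cdot D=\frac1{2\pi}\int_D\omega_1$, and the Theorem applies. Otherwise $d=2$, and $120M$ is Cartier by (1).
\end{proof}
\end{corollary}

\section{The set of volumes, and automorphism groups}

Let $\pi:X\to Y'$ be a generically finite morphism to a surface carrying a Hilbert modular foliation. Assume $X$ is smooth and the pulled-back foliation $\F$ is reduced. After blowing up $X$ we may suppose $\pi$ factors through the minimal resolution of $Y'$. Then Lemma \ref{pull} gives
$$K_\F=\pi^*M+R,$$
with $R$ an effective $\Q$-divisor. A non-invariant curve $E$ which is not contracted has coefficient $e_E-1$ in $R$, where $e_E$ is the ramification index.

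\begin{lemma}\label{ramified}
If $\F$ is of general type, there is a branch curve $D\subset Y'$ with $M\cdot D>0$ and
$$\vol(\F)\geq\sum_{\pi(E)=D}(e_E-1)\deg(E/D)\;M\cdot D\geq c_1d.$$
\begin{proof}
Write $K_\F=P+N$. As $\pi^*M$ is nef and $R$ effective, minimality of the negative part gives $N\leq R$. So $P=\pi^*M+(R-N)$ with $R-N\geq0$, and
$$P\cdot P\geq P\cdot\pi^*M=(R-N)\cdot\pi^*M.$$
This number is positive by the Hodge index theorem, since $P\cdot P>0$ and $\pi^*M$ is nef and not numerically trivial. Hence some component of $R-N$ maps onto a curve $D$ with $M\cdot D>0$. Such a $D$ is not invariant. The curves $E$ mapping onto it therefore do not occur in $N$, and have coefficient $e_E-1$ in $R-N$. Now use Corollary \ref{hilbert}(2).
\end{proof}
\end{lemma}

\begin{theorem}\label{dcc}
The DCC holds for the set of volumes of all foliated surfaces $(X,\F)$ of general type having one of these properties:
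\begin{enumerate}
\item $X$ is irregular, and $\F$ is not an Albanese fibration.
\item $\F$ is a fibration by Galois covers of $\PP^1$.
\item $\F$ is the pull-back, by a dominant rational map of surfaces, of a foliation $\F'$ which is neither of general type nor a rational fibration.
\end{enumerate}
\begin{proof}
The DCC is preserved by finite unions, so we treat the cases one at a time.

If all holomorphic $1$-forms of an irregular surface vanish on $\F$, then the Albanese map is constant on the leaves, and $\F$ is the Albanese fibration. So in case (1) one has $h^0(K_\F)\neq0$, as noted in \cite{GHL}. In case (2), $h^0(4K_\F)\neq0$ by Proposition \ref{galois}. In case (3), if $\F'$ has Kodaira dimension $0$ or $1$, then Lemma \ref{pull} gives $h^0(mK_\F)\neq0$ for some $m\leq42$. Corollary \ref{fixedm} covers all of these.

By Theorem \ref{class}, there remains case (3) with $\F'$ Hilbert modular. It suffices to consider volumes at most a fixed $V$. Blow up so as to be in the situation of Lemma \ref{ramified}. Then $d\leq V/c_1$, so by Corollary \ref{hilbert}(1) there is an $m$, depending only on $V$, with $mM$ Cartier. The nef line bundle $\pi^*(mM)$ has degree $0$ on every invariant curve, since the image of such a curve is a point or an invariant curve. In particular it has degree $0$ on the curves contracted by the map $X\to Y$ to the nef model. As $Y$ has rational singularities, it is the pull-back of a line bundle $L$ on $Y$ \cite[Theorem 12.1]{Li}, and $L$ is nef. The effective divisor $mR$ provides a non-zero section of $\mathcal O_Y(mP)\otimes L^{-1}$. Theorem \ref{main} now gives $m\vol(\F)\in\Sm_m$.
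\end{proof}
\end{theorem}

\begin{theorem}\label{aut}
Let $\F$ be of general type and $G\subset\Bir(X,\F)$.
\begin{enumerate}
\item If the $m^{th}$ plurigenus of $\F/G$ is non-zero, then $|G|\leq mb_m\vol(\F)$.
\item If $\F/G$ is not of general type, then $|G|\leq C\vol(\F)$, for an absolute constant $C$.
\end{enumerate}
\begin{proof}
By Lemma \ref{pull}, a pluricanonical section of the quotient pulls back to a section fixed by $G$. So (1) follows from Theorem \ref{main}.

For (2), use Theorem \ref{class}. Kodaira dimensions $0$ and $1$ are covered by (1), or with a better constant by \cite{Xu}. If $\F/G$ is a rational fibration, then $\F$ is a fibration, and the quotient of a general fibre by its stabilizer in $G$ is $\PP^1$; so Proposition \ref{galois} applies. If $\F/G$ is Hilbert modular, apply Lemma \ref{ramified} to the quotient map. All the $E$ over $D$ have the same ramification index $e\geq2$, and $\sum e\deg(E/D)=|G|$. Since $d\geq2$,
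$$\vol(\F)\geq(1-1/e)\,|G|\;M\cdot D\geq c_1|G|.\qedhere$$
\end{proof}
\end{theorem}

Finally, a standard example shows that the DCC in Corollary \ref{fixedm} cannot be improved to discreteness.

\begin{example}
For $n\geq2$ and $\lambda\notin\R$, let $\F_n$ be the foliation of $\PP^2$ defined by
$$\frac{dx}x-n\frac{dy}y+\lambda\frac{d(1-x-y)}{1-x-y}.$$
Its canonical bundle on $\PP^2$ is $\mathcal O(1)$. The only singularity which is not reduced is the origin, where $\F_n$ is generated by $nx\,\partial_x+y\,\partial_y$ after multiplying $x$ by a unit. On a reduced model, the sections of $mK_{\F_n}$ are thus spanned by the monomials $x^iy^j$ with $i+j\leq m\leq ni+j$. So $h^0(K_{\F_n})=2$, while the volumes $\vol(\F_n)=1-1/n$ increase to $1$.
\end{example}

\begin{thebibliography}{99}
\bibitem{ATU} H. Alexander, B. A. Taylor, and J. L. Ullman, \emph{Areas of projections of analytic sets}, Invent. Math. \textbf{16} (1972).
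\bibitem{A} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. \textbf{5} (1994).
\bibitem{Bo} A. Borel, \emph{Commensurability classes and volumes of hyperbolic 3-manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{8} (1981).
\bibitem{Br} M. Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.
\bibitem{Br2} M. Brunella, \emph{Foliations on complex projective surfaces}, arXiv:math/0212082.
\bibitem{Ca} P. Cascini, \emph{New directions in the minimal model program}, Boll. Unione Mat. Ital. \textbf{14} (2021).
\bibitem{CLP} G. Cousin, A. Lins Neto, and J. V. Pereira, \emph{Toward effective Liouvillian integration}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022).
\bibitem{FHR} M. Fr\k{a}czyk, S. Hurtado, and J. Raimbault, \emph{Topological complexity of arithmetic locally symmetric spaces}, arXiv:2202.13940.
\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).
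\bibitem{GHL} Z. Guo, B. Hu, and X. L\"u, \emph{The volume of foliated surfaces with geometric genus one}, arXiv:2610.19788.
\bibitem{HL} C. D. Hacon and A. Langer, \emph{On birational boundedness of foliated surfaces}, J. Reine Angew. Math. \textbf{770} (2021); arXiv:1910.07709.
\bibitem{HJLL} J. Han, J. Jiao, M. Li, and J. Liu, \emph{Volume of algebraically integrable foliations and locally stable families}, preprint, 2024.
\bibitem{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969).
\bibitem{Lu} X. L\"u, \emph{Unboundedness of foliated varieties}, 2025.
\bibitem{LZ} X. L\"u and J. Zhang, \emph{The volume of foliations induced by hyperelliptic fibrations}, arXiv:2612.30027.
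\bibitem{Ma} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{Mc} M. McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. \textbf{4} (2008).
\bibitem{P} J. V. Pereira, \emph{On the height of foliated surfaces with vanishing Kodaira dimension}, Publ. Mat. \textbf{49} (2005).
\bibitem{PF} J. V. Pereira and P. Fern\'andez S\'anchez, \emph{Transformation groups of holomorphic foliations}, Comm. Anal. Geom. \textbf{10} (2002).
\bibitem{PS} J. V. Pereira and R. Svaldi, \emph{Effective algebraic integration in bounded genus}, Algebr. Geom. \textbf{6} (2019).
\bibitem{SS} C. Spicer and R. Svaldi, \emph{Effective generation for foliated surfaces: results and applications}, J. Reine Angew. Math. \textbf{795} (2023).
\bibitem{Xu} S. Xu, \emph{Birational automorphism bounds for general-type foliations on surfaces via pluricanonical indices}, arXiv:2608.29900.
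\end{thebibliography}

\end{document}
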